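\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{On factorizations of regular elements, without Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, case-free proof of Douvropoulos' structure theorems, weighted and unweighted, for reflection factorizations of regular elements in complex reflection groups. The Chapuy--Stump formula is a special case. The permutation of irreducible characters behind these theorems was originally taken from the Hecke algebra. We obtain one with the required properties from polynomial maps of lowest degree, using Taylor's formula and a dimension count.
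\end{abstract}

\section{Introduction}

Hurwitz found that an $n$-cycle is a product of $n-1$ transpositions in $n^{n-2}$ ways, and Jackson \cite{Jac} counted its factorizations into any number of transpositions. Both results extend to irreducible well-generated complex reflection groups $W$, with the set $\cR$ of reflections in place of the transpositions and a Coxeter element $c$ in place of the cycle. If $W$ has rank $n$ and $c$ has order $h$, there are $h^nn!/|W|$ shortest factorizations \cite[Prop.~7.6]{Bes}. For factorizations of all lengths, Chapuy and Stump \cite{CS} obtained the exponential generating function
\begin{equation}\label{eq:CS}
\op{FAC}_{W,c}(t)=\frac{e^{t|\cR|}}{|W|}\big(1-e^{-th}\big)^n .
\end{equation}
Their proof goes through the Shephard--Todd classification, as does that of the weighted refinement by delMas, Hameister and Reiner \cite{dHR}.

Michel \cite{Mic} derived \eqref{eq:CS} for Weyl groups from Deligne--Lusztig theory. Douvropoulos \cite{Dou} then found a general explanation: for every \emph{regular} element $g$ of every complex reflection group, $e^{-t|\cR|}\op{FAC}_{W,g}(t)$ is a polynomial in $e^{-t|g|}$, whose degree is so small for a Coxeter element that \eqref{eq:CS} is the only possibility. This theorem and its weighted version \cite[Thms.~3.6 and~5.5]{Dou} are our subject. There is also an elementary proof of the formula $h^nn!/|W|$, by Chapuy and Douvropoulos \cite{CD}, but it treats only shortest factorizations of Coxeter elements in real groups.

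\subsubsection*{An elementary argument}

Douvropoulos expands the generating function over the irreducible characters of $W$ and cancels the unwanted terms with a permutation of the characters due to Malle \cite{Mal}. We keep this plan. Nearly all of its cost lies in constructing the permutation and finding its effect on regular elements. In \cite{Dou} this takes the braid group, the freeness theorem for the Hecke algebra, Malle's splitting fields, Tits' deformation theorem, and the character values on roots of the full twist. For complex groups, the freeness theorem and Malle's theorem rest on the classification.

We use none of these. For an irreducible representation $U$, we consider the polynomial maps into $U$ that satisfy a divisibility condition along an orbit of hyperplanes. Those of lowest degree contain an irreducible representation $N$. They also satisfy a first-order differential equation, which forces evaluation at a regular vector to map $N$ onto $U$. Adding up dimensions shows that $U\mapsto N$ is a permutation, and evaluating at a regular eigenvector of $g$ compares the two characters at $g$.

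The closest earlier work to this construction is that of Berest and Chalykh \cite{BC}. The maps in question are their vector-valued quasi-invariants, and Lemma~\ref{lem:stable} is theirs. Through the category $\mathcal O$ of the rational Cherednik algebra, they relate quasi-invariants to Opdam's version \cite{Opd} of Malle's permutation and establish its properties case-free. Our contribution is the counting argument of \S\ref{sec:perm}, which makes that theory unnecessary here, and its application to factorizations.

\subsubsection*{Summary}

Section~\ref{sec:groups} sets up notation. The two structure theorems are Thm.~\ref{thm:main} and Thm.~\ref{thm:weighted}. Both follow, essentially as in \cite{Dou}, from the cancellation in Lemma~\ref{lem:cancel}, whose new proof occupies Section~\ref{sec:key}. Beyond the character theory of finite groups, the proofs quote only Steinberg's theorem that regular vectors have trivial stabilizers.

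One clause of the original statements needs a correction. They give an exact degree for a polynomial $\Phi$, while the proofs in \cite{Dou} give an upper bound, which is all that \eqref{eq:CS} requires. We prove the bound in general and equality for reflections of order two. Remark~\ref{rem:degree} shows that equality can fail otherwise.

\section{Reflection groups and their regular elements}\label{sec:groups}

Let $V\cong\CC^n$ and let $W\le\op{GL}(V)$ be a finite group generated by its set $\cR$ of \emph{reflections}, the elements whose fixed space is a hyperplane. We do not assume that $W$ is irreducible. Let $\cA$ be the set of these hyperplanes. For $H\in\cA$, choose a linear form $\alpha_H$ with kernel $H$, let $W_H$ be the pointwise stabilizer of $H$, and put $e_H=|W_H|$. An orbit $\cC\in\cA/W$ has $\omega_\cC$ hyperplanes, which share a value $e_\cC$ of $e_H$. The sets $W_H\setminus\{1\}$ partition $\cR$, so
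\[
\sum_{\cC\in\cA/W}e_\cC\omega_\cC=|\cR|+|\cA| .
\]

We write $\widehat W$ for the set of irreducible characters and $U_\chi$ for a module affording $\chi$. In the group algebra $\CC W$, set
\[
a_H:=\sum_{\tau\in W_H}(1-\tau),\qquad a_\cC:=\sum_{H\in\cC}a_H .
\]
Since $wa_Hw^{-1}=a_{wH}$, each $a_\cC$ is central. Since $1-a_H/e_H$ is the average over $W_H$, the element $a_H/e_H$ acts on any module $U$ as a projection with kernel $U^{W_H}$. Thus
\begin{equation}\label{eq:proj}
a_H^2=e_Ha_H,\qquad \op{tr}(a_H\,|\,U)=e_H\cdot\op{codim}U^{W_H}.
\end{equation}

\begin{definition}[\cite{Spr}]
A vector is \emph{regular} if it lies on no hyperplane of $\cA$. An element $g\in W$ is \emph{$\zeta$-regular}, or simply \emph{regular}, if $gv=\zeta v$ for a regular vector $v\ne0$.
\end{definition}

By Steinberg's theorem \cite[Thm.~1.5]{Ste}, only the identity of $W$ fixes a regular vector. Hence the order $|g|$ of a $\zeta$-regular element equals the order of $\zeta$.

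\section{The enumeration via Coxeter numbers}\label{sec:enum}

For $g\in W$, define
\[
\op{FAC}_{W,g}(t):=\sum_{l\ge0}\#\{(\tau_1,\dots,\tau_l)\in\cR^l : \tau_1\cdots\tau_l=g\}\,\frac{t^l}{l!}.
\]
Its order of vanishing at $t=0$ is the \emph{reflection length} $l_R(g)$.

\begin{definition}[\cite{GG,Dou}]
The \emph{local Coxeter number} $c_{\chi,\cC}$ is the scalar by which $a_\cC$ acts on $U_\chi$. We write $\bm c_\chi=(c_{\chi,\cC})_{\cC\in\cA/W}$.
\end{definition}

Taking traces and using \eqref{eq:proj}, we get
\begin{equation}\label{eq:cox}
\chi(1)\,c_{\chi,\cC}=\sum_{H\in\cC}\chi(a_H)=e_\cC\sum_{H\in\cC}\op{codim}U_\chi^{W_H}.
\end{equation}
So $0\le c_{\chi,\cC}\le e_\cC\omega_\cC$, and $\bm c_\chi=\bm0$ only for the trivial character. For each vector $\bm m=(m_\cC)$ that occurs among the $\bm c_\chi$, put
\[
A_{\bm m}(g):=\sum_{\chi\,:\,\bm c_\chi=\bm m}\chi(1)\chi(g^{-1}),
\]
so that $A_{\bm 0}(g)=1$. The coefficient of $g$ in an element $b\in\CC W$ is $|W|^{-1}\sum_\chi\chi(1)\chi(g^{-1}b)$. For scalars $s_\cC$, this gives the following form of the Frobenius formula:
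\begin{equation}\label{eq:frob}
[g]\,\exp\Big(-\sum_\cC s_\cC a_\cC\Big)=\frac1{|W|}\sum_{\bm m}A_{\bm m}(g)\exp\Big(-\sum_\cC s_\cC m_\cC\Big).
\end{equation}
The next lemma, which is the content of \cite[Lemmas~3.5 and~5.2]{Dou}, is proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:cancel}
If $g$ is regular, then $A_{\bm m}(g)=0$ unless every $m_\cC$ is an integer multiple of $|g|$.
\end{lemma}

\begin{theorem}[{\cite[Thm.~3.6]{Dou}}]\label{thm:main}
Let $g$ be a regular element of a complex reflection group $W$. Then
\[
\op{FAC}_{W,g}(t)=\frac{e^{t|\cR|}}{|W|}\,(1-X)^{l_R(g)}\,\Phi(X),\qquad X=e^{-t|g|},
\]
where $\Phi$ is a polynomial with $\Phi(0)=1$, $\Phi(1)\ne0$, and
\[
\deg\Phi\le\frac{|\cR|+|\cA|}{|g|}-l_R(g).
\]
Equality holds if all reflections have order two.
\end{theorem}

\begin{proof}
The series is the coefficient of $g$ in $\exp(t\sum_{\tau\in\cR}\tau)=e^{t|\cR|}\exp(-t\sum_\cC a_\cC)$. By \eqref{eq:frob}, it equals $e^{t|\cR|}P(X)/|W|$, where
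\[
P(X)=\sum_{\bm m}A_{\bm m}(g)\,X^{\sum_\cC m_\cC/|g|}.
\]
By Lemma~\ref{lem:cancel} this is a polynomial. It has constant term $1$ and degree at most $(|\cR|+|\cA|)/|g|$. As $1-X=|g|t+O(t^2)$, the multiplicity of $1$ as a root of $P$ is the order of vanishing of the series at $t=0$, namely $l_R(g)$.

Suppose that every $e_\cC$ is $2$, and take $\bm m=(2\omega_\cC)_\cC$. By \eqref{eq:cox}, $\bm c_\chi=\bm m$ means that every reflection acts as $-1$, that is, $\chi=\det$. So $A_{\bm m}(g)\ne0$ and the bound is attained.
\end{proof}

For a nontrivial irreducible group $W$, put $h=(|\cR|+|\cA|)/n$. The Coxeter elements of well-generated groups are regular of order $h$, and this is all we need to know about them.

\begin{corollary}[\cite{CS}]\label{cor:CS}
If $W$ is nontrivial and irreducible and $c$ is regular of order $h$, then $l_R(c)=n$ and \eqref{eq:CS} holds.
\end{corollary}

\begin{proof}
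It suffices to prove $l_R(c)=n$, since Thm.~\ref{thm:main} then forces $\Phi=1$. This equality is well known; here is a direct argument using the $W$-Laplacian of \cite{CD}.

Take a shortest factorization $c=\tau_1\cdots\tau_l$, where $l\ge1$ since $h\ge2$. Let $W'=\langle\tau_1,\dots,\tau_l\rangle$ have reflections $\cR'$ and hyperplanes $\cA'$, and let $V'=\sum_i\op{im}(1-\tau_i)$. Consider the operators $L=\sum_{\tau\in\cR}(1-\tau)$ and $L'=\sum_{\tau\in\cR'}(1-\tau)$ on $V$. By Schur's lemma and \eqref{eq:proj}, $L=h\cdot\op{id}$. For an invariant Hermitian inner product, $L'$ is self-adjoint and
\begin{equation}\label{eq:lap}
h\|u\|^2-\langle L'u,u\rangle=\frac12\sum_{\tau\in\cR\setminus\cR'}\|u-\tau u\|^2 .
\end{equation}
So the eigenvalues of $L'$ are at most $h$. Its image lies in $V'$, whence $\op{tr}L'\le h\dim V'\le hl$.

On the other hand, $c$ is regular and of length $l$ in $W'$. Thm.~\ref{thm:main} for $W'$ gives $hl\le|\cR'|+|\cA'|=\op{tr}L'$. Hence $\dim V'=l$ and $L'$ acts on $V'$ as $h$. By \eqref{eq:lap}, the reflections outside $W'$ fix $V'$ pointwise. Thus $V'$ is $W$-stable, so $V'=V$ and $l=n$.
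\end{proof}

\begin{remark}\label{rem:degree}
The degree bound is not always attained. Let $W=G_{20}=\mu_3\times\Gamma$, where $\mu_3$ consists of the scalar cube roots of unity and $\Gamma\le\op{SL}_2(\CC)$ is the binary icosahedral group. The $40$ reflections are the elements $e^{\pm2\pi i/3}\gamma$ with $\gamma\in\Gamma$ of order $3$, and their $20$ hyperplanes form one orbit. An element $g\in\Gamma$ of order $5$ is regular. Otherwise it would share an eigenline, and so commute, with some such $\gamma$, but $\Gamma$ has no element of order $15$.

The nontrivial irreducible characters of $\Gamma$ have degrees $2,2,3,3,4,4,5,6$, and their values at $\gamma$ are $-1,-1,0,0,1,1,-1,0$. In degree at least $3$, therefore, all three cube roots of unity are eigenvalues of $\gamma$. The characters of $W$ with Coxeter number $60$ are those in which a reflection has no eigenvalue $1$. These are the two nontrivial characters of $\mu_3$ and the two characters of $\Gamma$ of degree $2$. With $\xi=e^{2\pi i/5}$, we find
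\[
A_{60}(g)=1+1+2(\xi+\xi^{-1})+2(\xi^2+\xi^{-2})=0 .
\]
So the bound is strict here, in Thm.~\ref{thm:main} and also in Thm.~\ref{thm:weighted}.
\end{remark}

\section{Quasi-invariants and the technical lemma}\label{sec:key}

Fix an orbit $\cC\in\cA/W$. Write $e=e_\cC$, and let $V^\circ$ be the complement in $V$ of the hyperplanes of $\cC$.

\subsection{Quasi-invariants of lowest degree}

Let $U$ be a nonzero finite-dimensional $W$-module. On the space $\CC[V]\otimes U$ of polynomial maps $\varphi:V\to U$, the group algebra has a pointwise and a diagonal action:
\[
(w\varphi)(x)=w\,\varphi(x),\qquad (w*\varphi)(x)=w\,\varphi(w^{-1}x).
\]
Submodules of $\CC[V]\otimes U$ are always taken for the diagonal action. For $w\in W_H$ the two formulas agree at all $x\in H$, so
\begin{equation}\label{eq:agree}
a_H*\varphi\equiv a_H\varphi \pmod{\alpha_H}.
\end{equation}

\begin{definition}[\cite{BC,DO}]
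The space of \emph{quasi-invariants} is
\[
Q(U):=\{\varphi\in\CC[V]\otimes U\ :\ \alpha_H^{e}\text{ divides }a_H\varphi\text{ for all }H\in\cC\}.
\]
The \emph{Dunkl operator} in the direction $y\in V$ sends a polynomial map $\varphi$ to the rational map
\[
D_y\varphi:=\partial_y\varphi-\sum_{H\in\cC}\frac{\alpha_H(y)}{\alpha_H}\,(a_H*\varphi).
\]
\end{definition}

\begin{lemma}[{\cite[\S3.2]{BC}}]\label{lem:stable}
The space $Q(U)$ is a nonzero graded submodule, and every $D_y$ maps it to itself.
\end{lemma}

\begin{proof}
It is graded and contains $\prod_{H\in\cC}\alpha_H^e\otimes U$. It is a submodule because $a_{wH}(w*\varphi)=w*(a_H\varphi)$. Let $\varphi\in Q(U)$. By \eqref{eq:agree}, each term of $D_y\varphi$ is a polynomial.

Fix $H\in\cC$, put $\alpha=\alpha_H$, and write $a_H\varphi=\alpha^e\psi$. We compute $a_HD_y\varphi$ modulo $\alpha^e$. The term of a hyperplane $K\ne H$ contributes nothing, since $a_K*\varphi\in Q(U)$ and $\alpha_K$ is prime to $\alpha$. The diagonal action of $W_H$ commutes with the pointwise action of $a_H$. It also commutes with multiplication by $\alpha^e$, because $W_H$ has order $e$ and preserves the line $\CC\alpha$. Hence $a_H(a_H*\varphi)=\alpha^e(a_H*\psi)$, and
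\[
a_HD_y\varphi\equiv\partial_y(\alpha^e\psi)-\alpha(y)\alpha^{e-1}(a_H*\psi)
\equiv\alpha(y)\,\alpha^{e-1}\,(e\psi-a_H*\psi)\pmod{\alpha^e}.
\]
Finally, $a_H^2=ea_H$ gives $e\psi=a_H\psi$, so the last factor is divisible by $\alpha$ by \eqref{eq:agree}.
\end{proof}

\begin{definition}
For $\chi\in\widehat W$, let $m_\chi$ be the lowest degree in which $Q(U_\chi)$ is nonzero. Choose an irreducible submodule $N_\chi$ of the homogeneous part of that degree, and let $\Psi_\cC(\chi)\in\widehat W$ be its character.
\end{definition}

The operators $D_y$ lower degrees by one. By Lemma~\ref{lem:stable}, they therefore annihilate $N_\chi$.

\subsection{The character permutation and the technical lemma}\label{sec:perm}

\begin{lemma}\label{lem:taylor}
Let $N\subseteq\CC[V]\otimes U$ be a submodule annihilated by all $D_y$, and let $v\in V^\circ$. Then $N(v):=\{\varphi(v):\varphi\in N\}$ contains every value of every map in $N$, and it is a submodule of $U$.
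\end{lemma}

\begin{proof}
Consider the linear combinations of elements of $N$ whose coefficients are rational functions defined at $v$. The equations $D_y\varphi=0$ show that this space is closed under all $\partial_y$. So the derivatives of all orders of any $\varphi\in N$ have their values at $v$ in $N(v)$. By Taylor's formula, $\varphi(x)\in N(v)$ for all $x\in V$. In particular, $w\,\varphi(v)=(w*\varphi)(wv)\in N(v)$ for all $w\in W$.
\end{proof}

The following statement takes the place of \cite[Props.~4.18 and~4.19]{Dou}.

\begin{proposition}[The technical lemma]\label{prop:key}
The map $\Psi=\Psi_\cC$ has the following properties.
\begin{enumerate}
\item[(a)] It is a permutation of $\widehat W$, and $\Psi(\chi)(1)=\chi(1)$.
\item[(b)] We have $\bm c_{\Psi(\chi)}=\bm c_\chi$, and $c_{\chi,\cC}$ is the integer $m_\chi$.
\item[(c)] If $g$ is $\zeta$-regular, then $\Psi(\chi)(g)=\zeta^{-c_{\chi,\cC}}\,\chi(g)$.
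\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $v\in V^\circ$. Suppose that $\eta\in\widehat W$ has the distinct preimages $\chi_1,\dots,\chi_k$, with $k\ge1$. Put $U=\bigoplus_iU_{\chi_i}$, and let $N$ be a diagonal copy of $U_\eta$ in $\bigoplus_iN_{\chi_i}\subseteq\CC[V]\otimes U$. By Lemma~\ref{lem:taylor}, $N(v)$ is a submodule of $U$ with nonzero projection to each summand. The summands are irreducible and pairwise non-isomorphic, so $N(v)=U$. Therefore
\[
\sum_{\chi\,:\,\Psi(\chi)=\eta}\chi(1)\ \le\ \eta(1),
\]
and this also holds when $\eta$ has no preimage. Summed over all $\eta$, both sides give $\sum_\chi\chi(1)$, so each inequality is an equality. Thus $\Psi$ is surjective, hence bijective, and it preserves degrees. Moreover, the surjection
\begin{equation}\label{eq:ev}
N_\chi\longrightarrow U_\chi,\qquad\varphi\longmapsto\varphi(v),
\end{equation}
is a linear isomorphism for every $v\in V^\circ$.

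(b) For $H\in\cA\setminus\cC$, choose $v\in H\cap V^\circ$. Then \eqref{eq:ev} commutes with $W_H$, so $\Psi(\chi)(a_H)=\chi(a_H)$. By \eqref{eq:cox}, this settles all orbits other than $\cC$.

For $\varphi\in N_\chi$, evaluate $D_y\varphi=0$ at the point $y\in V^\circ$. Euler's identity gives $m_\chi\varphi=a_\cC*\varphi$, so $m_\chi=c_{\Psi(\chi),\cC}$. Now form the square matrix whose columns are a basis of $N_\chi$, written in a basis of $U_\chi$. By \eqref{eq:ev}, its determinant is a nonzero polynomial, of degree $\chi(1)m_\chi$. For $H\in\cC$, take the basis of $U_\chi$ to consist of eigenvectors of $a_H$. The $\chi(a_H)/e$ rows with eigenvalue $e$ are then divisible by $\alpha_H^e$. So the determinant is divisible by $\prod_{H\in\cC}\alpha_H^{\chi(a_H)}$, which has degree $\chi(1)c_{\chi,\cC}$. Hence
\[
c_{\Psi(\chi),\cC}=m_\chi\ \ge\ c_{\chi,\cC}.
\]
Since $\Psi$ is a permutation, summing over $\chi$ again forces equality.

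(c) Let $v$ be a regular vector with $gv=\zeta v$. For $\varphi\in N_\chi$, homogeneity gives
\[
(g*\varphi)(v)=g\,\varphi(\zeta^{-1}v)=\zeta^{-m_\chi}\,g\,\varphi(v).
\]
So \eqref{eq:ev} carries the action of $g$ on $N_\chi$ to that of $\zeta^{-m_\chi}g$ on $U_\chi$. Take traces.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cancel}]
Let $g$ be $\zeta$-regular, so that $g^{-1}$ is $\zeta^{-1}$-regular, and let $\cC$ be any orbit. By Prop.~\ref{prop:key}, $m_\cC$ is an integer and $\Psi_\cC$ permutes the characters with $\bm c_\chi=\bm m$. Replacing $\chi$ by $\Psi_\cC(\chi)$ multiplies $\chi(1)\chi(g^{-1})$ by $\zeta^{m_\cC}$. Hence $A_{\bm m}(g)=\zeta^{m_\cC}A_{\bm m}(g)$. As $\zeta$ has order $|g|$, the lemma follows.
\end{proof}

\begin{example}
Let $W=B_2$, let $\cC$ consist of the two coordinate axes, and let $U_\chi=V$. The quasi-invariants are the maps $(x_1^2f_1,\,x_2^2f_2)$ with $f_1,f_2\in\CC[V]$. So $N_\chi$ is spanned by $(x_1^2,0)$ and $(0,x_2^2)$, the determinant in the proof is $x_1^2x_2^2$, and $c_{\chi,\cC}=2$. Here $\Psi_\cC(\chi)=\chi$. For a Coxeter element $c$ we have $\zeta=i$, and part (c) reads $\chi(c)=-\chi(c)$. Indeed, a quarter turn has trace $0$.
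\end{example}

\subsection{On the ingredients of the proof}

Berest and Chalykh prove much more about $Q(U_\chi)$ than we need. They identify it with a standard module of the rational Cherednik algebra, whose lowest weight is a Knizhnik--Zamolodchikov twist of $\chi$ \cite[\S\S7--8]{BC}. The equations $D_y\varphi=0$ are a form of the Knizhnik--Zamolodchikov equations, whose monodromy Opdam \cite{Opd} related to the Galois action on characters of the Hecke algebra. This is why we have kept Malle's letter $\Psi$, although we never need to compare our permutation with his.

The dimension count in Prop.~\ref{prop:key}(a) replaces the monodromy of these equations and the semisimplicity of category $\mathcal O$. Not even the commutativity of the Dunkl operators is used. The determinant comparison in part (b) is a standard device, familiar from Saito's criterion; see \cite[\S2]{Opd} and \cite[\S3]{AEFY} for closely related uses.

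\section{The enumeration with weights}\label{sec:weighted}

Say that a reflection $\tau$ has \emph{type} $\cC$ if its hyperplane lies in $\cC$, and give it the weight $\op{wt}(\tau)=w_\cC$. Following \cite{dHR,Dou}, put $\op{wt}(\cR)=\sum_{\tau\in\cR}\op{wt}(\tau)$ and
\[
\op{FAC}_{W,g}(\bm w,z):=\sum_{l\ge0}\ \sum_{\substack{(\tau_1,\dots,\tau_l)\in\cR^l\\ \tau_1\cdots\tau_l=g}}\op{wt}(\tau_1)\cdots\op{wt}(\tau_l)\,\frac{z^l}{l!}.
\]
Let $n_\cC(g)$ be the least number of factors of type $\cC$ in a reflection factorization of $g$ of any length.

\begin{theorem}[{\cite[Thm.~5.5]{Dou}}]\label{thm:weighted}
Let $g$ be a regular element of a complex reflection group $W$. Then
\[
\op{FAC}_{W,g}(\bm w,z)=\frac{e^{z\op{wt}(\cR)}}{|W|}\,\Phi(\bm X)\prod_{\cC\in\cA/W}(1-X_\cC)^{n_\cC(g)},\qquad X_\cC=e^{-zw_\cC|g|},
\]
where $\Phi$ is a polynomial with $\Phi(\bm0)=1$ that is divisible by no $1-X_\cC$. Its degree in $X_\cC$ is at most $e_\cC\omega_\cC/|g|-n_\cC(g)$, with equality if $e_\cC=2$. Furthermore,
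\[
\frac{e_\cC\omega_\cC}{|g|}\ \ge\ n_\cC(g)\ \ge\ l_R(g)-\frac{|\cR|+|\cA|-e_\cC\omega_\cC}{|g|}.
\]
\end{theorem}

\begin{proof}
The series depends only on the products $zw_\cC$, so we may take $z=1$. It is then the coefficient of $g$ in $e^{\op{wt}(\cR)}\exp(-\sum_\cC w_\cC a_\cC)$. By \eqref{eq:frob} and Lemma~\ref{lem:cancel}, it equals $e^{\op{wt}(\cR)}P(\bm X)/|W|$ for the polynomial
\[
P(\bm X)=\sum_{\bm m}A_{\bm m}(g)\prod_\cC X_\cC^{m_\cC/|g|}.
\]
This has constant term $1$ and degree at most $e_\cC\omega_\cC/|g|$ in $X_\cC$.

Fix $\cC$ and write $P=(1-X_\cC)^kP_1$, where $P_2:=P_1|_{X_\cC=1}$ is a nonzero polynomial in the other variables. The series is divisible by $w_\cC^k$, and the coefficient of $w_\cC^k$ in it is
\begin{equation}\label{eq:lead}
\frac{|g|^k}{|W|}\cdot e^{\op{wt}(\cR)}\big|_{w_\cC=0}\cdot P_2 ,
\end{equation}
a nonzero function of the other weights. Hence $k=n_\cC(g)$. As the polynomials $1-X_\cC$ are pairwise coprime, we obtain the factorization, the degree bound, and the upper bound on $n_\cC(g)$.

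The series \eqref{eq:lead} counts factorizations with exactly $k$ factors of type $\cC$. So its coefficients are nonnegative, and its monomials have degree at least $l_R(g)-k$. If all remaining weights are set equal, it stays nonzero and vanishes to at least that order. Thus $P_2(X,\dots,X)$ is a nonzero multiple of $(1-X)^{l_R(g)-k}$. Its degree is at most $(|\cR|+|\cA|-e_\cC\omega_\cC)/|g|$, which gives the lower bound on $n_\cC(g)$.

Finally, let $e_\cC=2$. A reflection with hyperplane $K$ multiplies $\prod_{H\in\cC\setminus\{K\}}\alpha_H$ by a scalar, which is $1$ because this product does not vanish identically on $K$. So $W$ acts on $\prod_{H\in\cC}\alpha_H$ by a linear character that is $-1$ on the reflections of type $\cC$ and $1$ on the others. By \eqref{eq:cox}, it is the only irreducible character whose vector $\bm m=\bm c_\chi$ has entry $2\omega_\cC$ at $\cC$ and $0$ elsewhere. Hence $A_{\bm m}(g)\ne0$, and the degree bound is attained.
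\end{proof}

\begin{corollary}\label{cor:weighted}
If $g$ is regular and $l_R(g)\,|g|=|\cR|+|\cA|$, then
\[
\op{FAC}_{W,g}(\bm w,z)=\frac{e^{z\op{wt}(\cR)}}{|W|}\prod_{\cC\in\cA/W}\big(1-e^{-zw_\cC|g|}\big)^{e_\cC\omega_\cC/|g|}.
\]
\end{corollary}

\begin{proof}
The two bounds on $n_\cC(g)$ coincide, so $\Phi$ has degree $0$ in every variable.
\end{proof}

\begin{remark}
Coxeter elements satisfy the hypothesis by Corol.~\ref{cor:CS}, which recovers the formula of \cite{dHR}. For regular elements whose order is the largest invariant degree of an irreducible group, the hypothesis is checked in the proof of \cite[Corol.~3.9]{Dou}. That check uses a result of Bessis, and we have not reproved it.
\end{remark}

\end{document}
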